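# Multigluon Helicity Amplitudes with a Quark Loop of Arbitrary Mass

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve the recursion relation for the double-off-shell current of a massive particle coupled to like-helicity gluons, and we integrate the solution in closed form. This gives the one-loop amplitude for one negative-helicity gluon and any number of positive-helicity gluons as an explicit sum of scalar integrals. The result is exact in the mass of the circulating quark and holds to all orders in the dimensional regulator. We also obtain the full mass dependence of photon-gluon scattering, electron-positron annihilation to gluons, and Higgs boson decay, for any number of like-helicity gluons.

## I. Introduction

This paper determines the quark-mass dependence of the one-loop amplitudes that Mahlon [1] computed for massless quarks. We treat the quark-loop contributions to

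$$\gamma g\to gg\ldots g,\tag{1}$$

$$e^+e^-\to gg\ldots g,\tag{2}$$

$$gg\to gg\ldots g,\tag{3}$$

and

$$H\to gg\ldots g.\tag{4}$$

With all particles outgoing, every gluon has positive helicity except for one gluon in (3). Our main result is the amplitude for this "single-minus" configuration, Eq. (44). It holds for any number of gluons, any quark mass $m$, and any dimension $d=4-2\epsilon$.

At $m=0$ and $\epsilon=0$ the amplitudes for (1)–(3) are rational, and formulas are known for any number of gluons [1–3]. Away from that point they have branch cuts, and less is known. Bern and Morgan [4] computed the massive quark loop for four gluons and for five like-helicity gluons. Britto, Jehu and Orlando [5] obtained the like-helicity amplitude for all multiplicities and all orders in $\epsilon$, proving a conjecture of Ref. [6].

The closest earlier work on the single-minus case is that of Elvang, Freedman and Kiermaier [7], who gave an integrand for all multiplicities. Its spurious poles in the loop momentum are removed by a term that was found numerically and tested through ten gluons. It is fixed only up to integrals that are scaleless at $m=0$. They integrated it for four gluons and left the general integration open. For (4), Ellis and Seth [8] reached five gluons.

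Numerical reduction [9] supplies any of these amplitudes at a fixed multiplicity. To our knowledge, no integrated single-minus formula for arbitrary multiplicity has been given, either for $m\ne0$ or beyond order $\epsilon^0$.

The calculation rests on three observations. First, the massive double-off-shell current is a single matrix element of a product of $2\times2$ matrices. The same matrices occur in on-shell tree amplitudes [10] and in the like-helicity integrand proposed in Ref. [7]. Second, this product splits exactly into terms with at most four propagators and scalar pentagons with constant coefficients. Third, the box terms can be written as integrals along two null segments, as in the Wilson-loop calculation of Ref. [11]. Their tensor parts then become total derivatives. No cut construction is used, so no cut-free terms remain to be fixed.

Section II derives the current and integrates it. Section III assembles the amplitudes and compares them with known special cases. Section IV contains closing remarks. The gluon currents we need are derived in the Appendix.

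## II. The massive double-off-shell current

The positive-helicity gluons have momenta $k_1,\ldots,k_n$. The remaining particle, or lepton pair, has momentum $k_0=-(k_1+\cdots+k_n)$. We take $\langle ij\rangle[ji]=s_{ij}=2k_i\cdot k_j$ and ${\rm tr}\,T^aT^b=\delta^{ab}$, and we omit slashes inside spinor strings.

External vectors are four-dimensional. The loop momentum has a four-dimensional part $\ell$ and an orthogonal part of square $-\mu^2$. For $0\le a\le n$ we define

$$x_a=k_1+\cdots+k_a,\quad x_{ab}=x_a-x_b,\quad \ell_a=\ell+x_a,\quad D_a=\ell_a^2-M^2,\quad M^2=m^2+\mu^2.\tag{5}$$

The external momenta are taken to be generic. Other nonsingular configurations follow by continuity.

All positive-helicity gluons share one gauge spinor $\eta$. We write

$$X(p,p')=\langle\eta|p\,p'|\eta\rangle,\qquad \langle\hat\jmath|=\frac{\langle j|}{\langle j\eta\rangle},\qquad z_{ij}=\frac{\langle ij\rangle}{\langle i\eta\rangle\langle\eta j\rangle},\qquad w_c=z_{c,c+1},\tag{6}$$

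and we introduce the square spinors

$$[\theta_a|=\langle\eta|\ell_a,\qquad [\nu_j|=\langle\hat\jmath|\ell_j=\langle\hat\jmath|\ell_{j-1}.\tag{7}$$

The function $X$ is antisymmetric, and $X(\ell_b,\ell_a)=[\theta_a\theta_b]$. The Schouten identity gives

$$\langle\hat\imath|-\langle\hat\jmath|=z_{ij}\langle\eta|,\qquad \sum_{c=i}^{j-1}w_c=z_{ij},\qquad \sum_{c=i}^{j-1}w_c[\theta_c|=[\nu_i|-[\nu_j|.\tag{8}$$

### A. From the quark loop to a scalar current

Let $A$ be the sum of the Berends–Giele currents [12], each multiplied by its color matrices and plane wave, with the coupling absorbed. It solves the Yang–Mills equations. With $\Pi=i\partial+A$, the amplitude is the part of $i\Gamma={\rm Tr}\log(\gamma\cdot\Pi-m)$ that is linear in each external wave.

We use the second-order form of this functional [4,13]. Let $\Pi_\pm$ be the two chiral blocks of the four-dimensional part of $\gamma\cdot\Pi$. Then

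$$i\Gamma=\tfrac12{\rm Tr}\log(\Pi_+\Pi_--M^2)+\tfrac12{\rm Tr}\log(\Pi_-\Pi_+-M^2).$$

The two terms are equal by cyclicity of the trace, since dimensional regularization allows shifts of $\ell$. On angle spinors $\Pi_+\Pi_-=\Pi^2+\mathcal F$. Here $\Pi^2$ is four-dimensional, and $\mathcal F$ is the traceless matrix containing the anti-self-dual field strength. Therefore

$$i\Gamma=2\,{\rm Tr}\log(\Pi^2-M^2)+O(\mathcal F^2).\tag{9}$$

The current for the positive-helicity gluons $a+1,\ldots,b$ is [12]

$$A^\mu_{ab}=\tfrac12\langle\eta|\gamma^\mu x_{ba}|\eta\rangle\,\Phi_{ab},\qquad \Phi_{ab}=\frac1{\langle\eta\;a{+}1\rangle\langle a{+}1\;a{+}2\rangle\cdots\langle b\,\eta\rangle}.\tag{10}$$

It has $\mathcal F=0$, and $\Phi_{ac}\Phi_{cb}=w_c\Phi_{ab}$ for $a<c<b$.

In processes (1)–(3), particle 0 adds a perturbation $\delta A$ that is needed only to first order. The $O(\mathcal F^2)$ term in (9) therefore drops out. Every current we use has the form $\frac12\langle\eta|\gamma^\mu|\chi]$ and is transverse to its momentum. Any two such vectors are orthogonal, so there are no seagull vertices. Thus

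$$i\,\delta\Gamma=2\,{\rm Tr}\big\{\langle\eta|\ell|\chi]\,G\big\},\qquad G=(\Pi^2-M^2)^{-1},\tag{11}$$

where $\chi$ belongs to $\delta A$ and $G$ is evaluated in the background (10).

### B. Solution of the recursion relation

Let $G_{ab}$ be the color-ordered part of $G$ that contains gluons $a+1,\ldots,b$. This is the double-off-shell current. We have $G_{aa}=1/D_a$, and we write $G_{ab}=\Phi_{ab}Y_{ab}$ for $a<b$. The equation $G(\Pi^2-M^2)=1$ becomes

$$D_bY_{ab}=-[R_b|\ell_b|\eta\rangle,\qquad [R_b|=\frac{[\theta_a|}{D_a}+\sum_{a<c<b}w_cY_{ac}[\theta_c|.\tag{12}$$

Define the matrices

$$N_{ab}=\ell_a\ell_b-M^2,\qquad N_j=N_{j-1,j}.\tag{13}$$

They satisfy

$$N_j=D_j-k_j\ell_j,\qquad N_j\ell_j=D_j\ell_{j-1}-M^2k_j,\qquad \ell_{j-1}N_j=D_{j-1}\ell_j+M^2k_j.\tag{14}$$

The solution of (12) is

$$Y_{ab}=\frac{\langle\eta|\ell_a\,N_{a+1}N_{a+2}\cdots N_b\,\ell_b|\eta\rangle}{M^2\,D_aD_{a+1}\cdots D_b}.\tag{15}$$

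To prove this, take (15) as the definition of $Y_{ab}$, so that $Y_{aa}=0$. Put $[U_b|=\langle\eta|\ell_aN_{a+1}\cdots N_b/(D_a\cdots D_b)$, so that $[U_b|\ell_b|\eta\rangle=M^2Y_{ab}$. The second identity in (14), followed by the first, gives

$$Y_{ab}-Y_{a,b-1}=-\frac{[U_{b-1}|k_b|\eta\rangle}{D_b},\qquad [U_b|-[U_{b-1}|=(Y_{ab}-Y_{a,b-1})[\nu_b|.\tag{16}$$

Summing the second relation by parts with (8) yields $[U_b|=[R_b|+Y_{ab}[\nu_b|$. Contract this with $\ell_b|\eta\rangle$ and use $[\nu_b|\ell_b|\eta\rangle=D_b+M^2$. The result is (12).

A second form is better suited to integration. Repeated use of the last identity in (14) gives

$$D_{j-1}[U_{j-1}|=\langle\eta|\ell_{j-1}+M^2\sum_{a<i<j}\frac{\langle\eta|k_iN_{i+1}\cdots N_{j-1}}{D_{i-1}\cdots D_{j-2}}.$$

Inserting this in the first relation of (16) and summing, we find

$$Y_{ab}=\sum_{a<j\le b}\frac{X(k_j,\ell_j)}{D_{j-1}D_j}+M^2\sum_{a<i<j\le b}\langle\eta i\rangle\langle\eta j\rangle\,h_{ij},\tag{17}$$

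where

$$h_{ij}=\frac{[i|N_{i+1}\cdots N_{j-1}|j]}{D_{i-1}D_i\cdots D_j}.\tag{18}$$

At $M=0$ the first sum is Mahlon's massless solution. The functions $h_{ij}$ depend neither on $\eta$ nor on the end points $a$ and $b$.

### C. Integration

Write $\int_\ell=\int d^4\ell\,d^{-2\epsilon}\mu/(i\pi^{d/2})$. By (11), the current is always integrated against a function $V(\ell)=v\cdot\ell+{\rm const}$, with $v^\mu$ of the form $\langle\eta|\gamma^\mu|\chi]$.

The first sum in (17) then contributes nothing. After Feynman parametrization, each of its terms is either odd or proportional to $X(k_j,v)=0$. We are left with

$$L_{ij}[V]=\int_\ell M^2\,V(\ell)\,h_{ij}.\tag{19}$$

We shall express this through the scalar integrals

$$J_S=\int_\ell\frac{M^2}{\prod_{a\in S}D_a},\qquad K_S=\int_\ell\frac{M^4}{\prod_{a\in S}D_a}.\tag{20}$$

The two-point $J$ with external invariant $t$ is written $J(t)$, and $\hat J(t)=J(t)-J(0)$.

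We first separate the pentagons. Multiplying out (13) gives

$$N_{ab}N_{bc}=D_bN_{ac}-M^2x_{ba}x_{cb}.\tag{21}$$

For $j\ge i+2$, iteration gives

$$N_{i+1}\cdots N_{j-1}=D_{i+1}\cdots D_{j-2}\,N_{i,j-1}-M^2\sum_{b=i+1}^{j-2}D_{i+1}\cdots D_{b-1}\;x_{bi}\,k_{b+1}\,N_{b+2}\cdots N_{j-1}.\tag{22}$$

Regard $\ell^\mu$ and $\ell^2-M^2$ as five independent variables. Every $D_a$ is affine in them, and by (14) so is every $N_j$. The function $h_{ij}$ has $r=j-i+2$ denominators, and the sum in (22) is a polynomial of degree at most $r-5$.

Let $S$ be a five-element subset of $\{i-1,\ldots,j\}$. Define vectors $\omega^a_S$ by $\omega_S^a\cdot x_{bc}=\delta^a_b-\delta^a_c$ for $a,b,c\in S$. The five equations $D_a=0$, $a\in S$, have a unique solution $(\ell^S,M_S^2)$, and

$$\ell^S=-\tfrac12\sum_{a\in S}x_a^2\,\omega^a_S,\qquad M_S^2=(\ell^S+x_a)^2\ \ (a\in S),\qquad \ell-\ell^S=\tfrac12\sum_{a\in S}D_a\,\omega_S^a.\tag{23}$$

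For generic momenta the $\omega^a_S$ exist, $M_S^2\ne0$, and no sixth $D_a$ vanishes at this point. To see this, let enough momenta become soft that the five or six chosen $x_a$ form a generic null pentagon or hexagon. The three conditions then require only that ${\rm tr}(\gamma_5k_1k_2k_3k_4)$, $s_{12}s_{23}s_{34}s_{45}s_{51}$ and ${\rm tr}(\gamma_5k_1\cdots k_6)$ be nonzero for the polygon concerned.

We now use a standard interpolation argument [14]. There are $\binom r5$ products $\prod_{a\notin S}D_a$, each of degree $r-5$. Each is nonzero at its own point and vanishes at all the others, so they are linearly independent. Polynomials of degree at most $r-5$ in five variables form a space of dimension $\binom r5$. The products are therefore a basis, and expansion coefficients are found by evaluation at the points (23).

Expanding the sum in (22) in this basis gives

$$h_{ij}=\frac{[i|N_{i,j-1}|j]}{D_{i-1}D_iD_{j-1}D_j}+M^2\sum_S\frac{c^S_{ij}}{\prod_{a\in S}D_a},\tag{24}$$

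with

$$c^S_{ij}=\left.\frac{[i|N_{i+1}\cdots N_{j-1}|j]}{M^2\prod_{a\in\{i-1,\ldots,j\}\setminus S}D_a}\right|_{\ell=\ell^S,\;M^2=M_S^2}.\tag{25}$$

The first term of (22) is absent from (25) because every $S$ contains one of $i+1,\ldots,j-2$. The sum over $S$ is empty for $j\le i+2$. Equation (24) also holds for $j=i+1$, since $N_{ii}=D_i$. The last relation in (23) reduces the pentagon part of (19) to scalar integrals.

We turn to the first term of (24). Put

$$P=x_{j-1}-x_i,\qquad\alpha=2k_i\cdot P,\qquad\beta=2k_j\cdot P,\qquad Q=P+\sigma k_i+\tau k_j.$$

Combine $D_{i-1}$ and $D_i$ with a Feynman parameter $\sigma$, and combine $D_{j-1}$ and $D_j$ with a parameter $\tau$. Because $k_i$ and $k_j$ are null, this produces $1/(D^2D'^2)$. Here $D$ and $D'$ are ordinary propagator denominators with momenta $\ell_i-\sigma k_i$ and $\ell_{j-1}+\tau k_j$.

Write these two momenta as $\lambda\mp Q/2$, with $\lambda=\ell-\bar\ell(\sigma,\tau)$. Since $[i|k_i=k_j|j]=0$, they may replace $\ell_i$ and $\ell_{j-1}$ in the numerator. Thus

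$$[i|N_{i,j-1}|j]=\tfrac12[ij]\,(D+D'-Q^2)+\tfrac12[i|(\lambda Q-Q\lambda)|j].\tag{26}$$

The reflection $\lambda\to-\lambda$ exchanges $D$ and $D'$. The contribution to (19) is therefore

$$\int_0^1\!d\sigma\!\int_0^1\!d\tau\,\Big\{[ij]\,V(\bar\ell)\,f_1(Q^2)+\tfrac12[i|(vQ-Qv)|j]\,f_2(Q^2)\Big\}.\tag{27}$$

Here $f_1=\frac12\int_\ell M^2(D+D'-Q^2)/(DD')^2$, and $f_2$ is the coefficient of $g^{\mu\nu}$ in $\int_\ell M^2\lambda^\mu\lambda^\nu/(DD')^2$. We shall also need $f_3=\int_\ell M^4/(DD')^2$.

All three functions are determined by $J$. Let $t=Q^2$ and $W(\Delta)=\int_\ell M^2/(\ell^2-\mu^2-\Delta)^2$. With $\Delta=m^2-y(1-y)t$, Feynman parametrization gives $J=\int_0^1W\,dy$ and

$$\begin{gathered}
b_1\equiv\int_\ell\frac{M^2}{D^2D'}=\tfrac12\int_0^1W'\,dy,\qquad
b_2\equiv\int_\ell\frac{M^2}{(DD')^2}=\int_0^1y(1-y)W''\,dy=-2b_1'(t),\\
f_2=\tfrac12\int_0^1y(1-y)W'\,dy=-\tfrac12J'(t).
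\end{gathered}\tag{28}$$

An integration by parts in $y$ gives $t\,b_1=J(0)-J-2tJ'$. Hence $f_1=(t\,b_1)'=-3J'-2tJ''$.

Next, the part of $\lambda$ orthogonal to $Q$ has square

$$M^2+\tfrac12(D+D')-\tfrac14t-\frac{(D-D')^2}{4t}.$$

Integrating this against $M^2/(DD')^2$ gives $3f_2=f_3+b_1-\frac14tb_2+\hat J/(2t)$. Together these relations imply

$$f_2=f_3+\tfrac12f_1,\qquad \tfrac12f_1+f_2=-(t\hat J)''.\tag{29}$$

Now set $\sigma'=\sigma+\beta/s_{ij}$ and $\tau'=\tau+\alpha/s_{ij}$. Then

$$Q=P_\perp+\sigma'k_i+\tau'k_j,\qquad Q^2=P_\perp^2+s_{ij}\sigma'\tau',\qquad\bar\ell=\ell^c+\tfrac12(\sigma'k_i-\tau'k_j),$$

where $P_\perp$ is orthogonal to $k_i$ and $k_j$, and $\ell^c$ is constant.

Decompose $P_\perp=e+\bar e$, with $e\propto|i\rangle[j|$ and $\bar e\propto|j\rangle[i|$. The two points $\ell^\pm=\ell^c\pm\frac12(\bar e-e)$ solve $\langle i|\ell_i=\langle j|\ell_j=0$ and $\ell_i|i]=\ell_j|j]=0$, respectively. The values $V^\pm=V(\ell^\pm)$ are thus determined by

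$$\langle\eta|\ell^+_i=\frac{\langle\eta i\rangle}{\langle ij\rangle}\,\langle j|P,\qquad \langle\eta|\ell_i^-=-\frac{\langle\eta|P|j]}{[ij]}\,[i|.\tag{30}$$

Direct evaluation gives

$$\tfrac12[i|(vQ-Qv)|j]=[ij]\;v\cdot(\bar e-e+\sigma'k_i-\tau'k_j).$$

With (29), the integrand of (27) becomes

$$[ij]\Big\{V^+f_1+(V^+-V^-)f_3-v\cdot(\sigma'k_i-\tau'k_j)\,(t\hat J)''\Big\}.\tag{31}$$

The integral of $f_3$ is the box $K_{i-1,i,j-1,j}$.

The integral of $f_1$ is the case $V=1$. To evaluate it, keep the original four denominators and use the identity (26) at $\sigma'=\tau'=0$. There $D=D_i+\beta(D_i-D_{i-1})/s_{ij}$ and $D'=D_{j-1}-\alpha(D_j-D_{j-1})/s_{ij}$. The commutator is odd in the component of $\lambda$ orthogonal to $k_i$, $k_j$ and $P$, so it drops out. The integral of $f_1$ is therefore

$$\begin{aligned}F_{ij}=\frac1{2s_{ij}}\Big[&(\alpha\beta-s_{ij}P^2)\,J_{i-1,i,j-1,j}+(s_{ij}+\beta)J_{i-1,j-1,j}-\beta J_{i,j-1,j}\\&+(s_{ij}+\alpha)J_{i-1,i,j}-\alpha J_{i-1,i,j-1}\Big].\end{aligned}\tag{32}$$

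The last term of (31) is a total derivative. Indeed $\sigma'(t\hat J)''=\partial_\sigma\partial_\tau\big[t\hat J/(s_{ij}^2\tau')\big]$ with $s_{ij}\tau'=2k_i\cdot Q$, and likewise with $\sigma$ and $\tau$ exchanged. Its integral is $-B_{ij}$, where

$$B_{ij}=\frac1{s_{ij}}\sum_{\sigma,\tau\in\{0,1\}}(-1)^{\sigma+\tau}\,Q^2\hat J(Q^2)\left[\frac{v\cdot k_i}{2k_i\cdot Q}-\frac{v\cdot k_j}{2k_j\cdot Q}\right].\tag{33}$$

For $j=i+1$ we have $P=0$, and (31) integrates directly. In that case

$$V^+=V^-=V(-x_i),\qquad F_{ij}=J_{i-1,i,i+1},\qquad B_{ij}=v\cdot(k_i-k_j)\,\frac{\hat J(s_{ij})}{s_{ij}}.$$

Collecting the pieces, we obtain

$$\boxed{\begin{aligned}L_{ij}[V]={}&[ij]\Big\{V^+F_{ij}+(V^+-V^-)\,K_{i-1,i,j-1,j}-B_{ij}\Big\}\\&+\sum_Sc^S_{ij}\Big\{V(\ell^S)\,K_S+\tfrac12\sum_{a\in S}(v\cdot\omega_S^a)\,K_{S\setminus a}\Big\}.\end{aligned}}\tag{34}$$

This is exact in $m$ and $\epsilon$, and every term is finite at $\epsilon=0$. In that limit the standard $\mu^2$ integrals [4,9] give

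$$\begin{gathered}\hat J(t)\to m^2[B_0(t)-B_0(0)]-\tfrac t6,\qquad J_3\to m^2C_0+\tfrac12,\qquad J_4\to m^2D_0,\\K_4\to m^4D_0-\tfrac16,\qquad K_5\to m^4E_0.\end{gathered}\tag{35}$$

Here a single numerical subscript on $J$ or $K$ counts propagators, and $B_0,\ldots,E_0$ are the usual scalar integrals with internal mass $m$.

If $m=0$ as well, the second line of (34) vanishes because $\sum_a\omega_S^a=0$. Also $f_1=\frac12$ and $f_2=\frac1{12}$, so (27) gives

$$L_{ij}[V]\to\Big\{\tfrac12[ij]\,V(\bar\ell)+\tfrac1{24}[i|(vQ-Qv)|j]\Big\}_{\sigma=\tau=1/2}.\tag{36}$$

## III. Construction of loop amplitudes

Each of the processes (1)–(3) now requires only the appropriate function $V$.

### A. The process $\gamma g\to gg\ldots g$

The photon attaches directly to the loop, so only $G_{0n}$ appears in (11). Write its polarization as $\langle\eta|\gamma^\mu|\xi]/\sqrt2$.

- For positive helicity, $|\xi]=|0]/\langle\eta0\rangle$ and $\eta$ is arbitrary.
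- For negative helicity, $|\eta\rangle=|0\rangle$ and $|\xi]=|q]/[0q]$, with $q$ arbitrary.

For a quark of charge $e_q$, Eqs. (11) and (17) give

$$\widehat{\mathcal A}=\frac{2i\,(\sqrt2e_q)\,g^n}{(4\pi)^{d/2}}\sum_{\mathcal P(1\ldots n)}{\rm tr}(T^{a_1}\cdots T^{a_n})\;\Phi_{0n}\sum_{i<j}\langle\eta i\rangle\langle\eta j\rangle\,L_{ij}\big[\langle\eta|\ell|\xi]\big].\tag{37}$$

The outer sum runs over all permutations of the gluons.

### B. The process $e^+e^-\to gg\ldots g$

The derivation of (37) did not use $k_0^2=0$. Let massless leptons of negative and positive helicity have momenta $p$ and $p'$. Up to a phase, they produce the photon field $e\langle p|\gamma^\mu|p']/k_0^2$. The amplitude is therefore (37) with $|\eta\rangle=|p\rangle$ and $|\xi]=\sqrt2\,e\,|p']/k_0^2$.

### C. The process $gg\to gg\ldots g$

Let particle 0 be a negative-helicity gluon, with $n\ge3$. We take $|\eta\rangle=|0\rangle$ and $|\xi]=|q]/[0q]$, so that $\theta_0=\theta_n\equiv\theta$. The color decomposition is

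$$\widehat{\mathcal A}=\frac{2i\,g^{n+1}}{(4\pi)^{d/2}}\sum_{\mathcal P(1\ldots n)}{\rm tr}(T^{a_0}T^{a_1}\cdots T^{a_n})\;\mathcal A(0^-,1^+,\ldots,n^+).\tag{38}$$

Gluon 0 reaches the loop through a current containing the gluons $b+1,\ldots,n,0,1,\ldots,a$. For gluon 0 alone, $\chi=\xi$. Otherwise $|\chi]=\Phi_{0a}\Phi_{bn}\,\psi_{ab}\;x_{ab}|\eta\rangle$, with $\Phi_{00}=\Phi_{nn}=1$ and a scalar $\psi_{ab}$ given below. Setting $w_0=w_n=1$, we obtain from (11)

$$\mathcal A=\Phi_{0n}\int_\ell\Big\{[\theta\xi]\,Y_{0n}+\sum_{\substack{b-a\ge2\\(a,b)\ne(0,n)}}w_aw_b\,\psi_{ab}\,[\theta_a\theta_b]\,Y_{ab}\Big\}.\tag{39}$$

The restriction $b-a\ge2$ needs comment, because external self-energies are not scaleless when $m\neq0$. The terms with $b=a$ are vanishing tadpoles. Those with $b=a+1$ are self-energies on external legs. The LSZ prescription replaces them by a multiple of the tree amplitude, which is zero. The counterterms vanish for the same reason.

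The self-energy on leg 0 is contained in $Y_{0n}$. It is zero because the current attached to it is finite, and the vacuum polarization tensor annihilates an on-shell polarization vector. By the same property, the omitted terms vanish for any finite value of their currents. Omitting them therefore preserves the gauge invariance of $\Gamma$.

To state $\psi_{ab}$, define

$$\pi_{r|c}=\frac{X(k_r,x_{rc})}{x_{r-1,c}^2\,x_{rc}^2},\qquad\text{except}\qquad\pi_{1|n}=\frac{[1q]}{[10][0q]},\qquad\pi_{n|0}=-\frac{[nq]}{[n0][0q]},\tag{40}$$

and

$$\rho_{rs}=\frac{\pi_{r|s}-\pi_{r|s-1}-\pi_{s|r}+\pi_{s|r-1}}{z_{rs}}.\tag{41}$$

The Appendix shows that, for $0<a<b<n$,

$$\psi_{an}=\sum_{r=1}^a\pi_{r|n},\qquad\psi_{0b}=\sum_{s=b+1}^n\pi_{s|0},\qquad\psi_{ab}=-\sum_{r=1}^a\sum_{s=b+1}^n\rho_{rs}.\tag{42}$$

Insert (17) and (42) into (39), and collect the coefficient of $h_{ij}$. At fixed $r$ and $s$, the index $a$ runs from $r$ to $i-1$, and $b$ runs from $j$ to $s-1$. Both sums are done by (8). The coefficient is

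$$\begin{aligned}V_{ij}(\ell)={}&[\theta\xi]+\sum_{r<i}\pi_{r|n}\,[\nu_r-\nu_i,\;\theta]+\sum_{s>j}\pi_{s|0}\,[\theta,\;\nu_j-\nu_s]\\&-\sum_{r<i}\sum_{s>j}\rho_{rs}\,[\nu_r-\nu_i,\;\nu_j-\nu_s],\end{aligned}\tag{43}$$

where $[\,\cdot\,,\cdot\,]$ is the square spinor product.

The $\ell$-dependent part of $\nu_r-\nu_i$ is $z_{ri}\theta$, and $[\theta\theta]=0$. Hence $V_{ij}$ is affine in $\theta=\langle\eta|\ell$, as Sec. II C requires. We arrive at the main result:

$$\boxed{\;\mathcal A(0^-,1^+,\ldots,n^+)=\frac1{\langle01\rangle\langle12\rangle\cdots\langle n0\rangle}\sum_{1\le i<j\le n}\langle0i\rangle\langle0j\rangle\;L_{ij}[V_{ij}]\;}\tag{44}$$

with $L_{ij}$ given by (34) and $V_{ij}$ by (43).

At $m=0$, the supersymmetry identities make the leading-color gluon loop the negative of the color-ordered quark loop in the four-dimensional helicity scheme [4,7]. Equation (44) therefore also gives the single-minus amplitude of pure Yang–Mills theory to all orders in $\epsilon$.

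If gluon 0 has positive helicity, its current is again of the form (10), and $\eta$ is arbitrary. The same steps give (44) with $\langle0i\rangle\langle0j\rangle$ replaced by $\langle\eta i\rangle\langle\eta j\rangle$ and $V_{ij}$ replaced by $[\nu_0-\nu_i,\,\nu_j-\nu_0]$.

We now compare (44) with two known results. Both comparisons can be done by hand.

First take $n=3$ and $q=1$, with $s=s_{01}$, $t=s_{12}$ and $u=s_{13}$. In units of $\langle01\rangle\langle03\rangle[13]^2/([01][03])$, the three terms of the sum in (44) are

$$\begin{aligned}(1,2):&\quad-sJ_3(t)+\frac{t-2s}{t}\hat J(t),\\(2,3):&\quad-tJ_3(s)-\frac{2t}s\hat J(s),\\(1,3):&\quad-\frac{st}u\Big[K_4+\frac{stJ_4-2sJ_3(s)-2tJ_3(t)}{2u}\Big]+\frac tu\big[\hat J(t)-\hat J(s)\big].\end{aligned}$$

Their sum gives

$$\begin{aligned}\mathcal A=-\frac{[13]^2}{[01]\langle12\rangle\langle23\rangle[30]}\,\frac{st}u\Big[&K_4+\frac{st}{2u}J_4+\frac{t(s-u)}{su}J_3(s)+\frac{s(t-u)}{tu}J_3(t)\\&-\frac{t-u}{s^2}\hat J(s)-\frac{s-u}{t^2}\hat J(t)\Big].\end{aligned}\tag{45}$$

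This is the result of Bern and Morgan [4], quoted in Eq. (2.31) of Ref. [7]. Their triangle is defined with the opposite sign. The tadpole subtraction that they fix by an ultraviolet argument appears here automatically as $J(0)$.

The double sum in (43) first contributes at $n=4$. To test it, take $m=\epsilon=0$ and $q=1$ at the following momentum-conserving point:

- $\langle0j\rangle=-1$ and $\langle ij\rangle=\zeta_j-\zeta_i$, with $(\zeta_1,\ldots,\zeta_4)=(0,2,1,-1)$.
- The square spinors of gluons $0,\ldots,4$ are $(-3,-7)$, $(1,0)$, $(0,1)$, $(1,2)$ and $(-2,-3)$, with $[ij]$ their determinant.

Then $\rho_{14}=-9/35$, and (36) gives

$$420\,(L_{12},L_{23},L_{34},L_{13},L_{24},L_{14})=(37,\,64,\,-45,\,-20,\,-50,\,90).$$

The denominator in (44) is $-4$, so $\mathcal A=-19/420$. The known gluon-loop amplitude, Eq. (4.9) of Ref. [3], equals $\frac i3\cdot\frac{19}{70}$ at this point. This is $-2i\mathcal A$, as required.

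### D. The process $H\to gg\ldots g$

The Higgs field $\phi$ enters through $m\to m(1+\phi/v_H)$. To first order,

$$i\,\delta\Gamma=-\frac{m^2}{v_H}\,{\rm Tr}\,\phi\Big\{(\Pi_+\Pi_--M^2)^{-1}+(\Pi_-\Pi_+-M^2)^{-1}\Big\}.$$

The first resolvent is $G$ times the unit matrix. The second is $(\Pi_-G\,\Pi_+-1)/M^2$, an identity familiar from instanton calculations [15]. The spinor trace of $\Pi_+\phi\,\Pi_-$ is $\Pi^2\phi+\phi\,\Pi^2-k_0^2\phi$. Hence

$$i\,\delta\Gamma=-\frac{m^2}{v_H}\,{\rm Tr}\Big\{\phi\,\Big(4-\frac{k_0^2}{M^2}\Big)\,G\Big\}.\tag{46}$$

Fix a cyclic order of the gluons. Inserting the Higgs boson between gluons $c$ and $c+1$ gives the prefactor $z_{c,c+1}/(\langle12\rangle\cdots\langle n1\rangle)$.

Let $h_{ij}$ now denote the chain that runs forward from $i$ to $j$ in this cyclic order. It occurs for every insertion point between $j$ and $i$. By (8) these prefactors sum to $z_{ji}$. Since $\langle\eta i\rangle\langle\eta j\rangle z_{ji}=\langle ij\rangle$, the gauge spinor disappears, leaving

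$$\sum_{i\ne j}\langle ij\rangle\int_\ell(4M^2-k_0^2)\,h_{ij}.$$

Equation (24) and the derivation of (32) hold with any function of $M^2$ as weight. The triangles in (32) telescope: the last two in the sum over $j$, and the first two in the sum over $i$.

Write $\widehat{\mathcal A}=\dfrac{i\,m^2g^n}{16\pi^2v_H}\sum{\rm tr}(T^{a_1}\cdots T^{a_n})\,\mathcal A_H$, summed over noncyclic permutations, and let $\kappa=k_1+\cdots+k_n$. At $\epsilon=0$ we obtain

$$\begin{aligned}\langle12\rangle\cdots\langle n1\rangle\,\mathcal A_H={}&(4m^2-\kappa^2)\sum_{i\ne j}\Big[\tfrac12(\alpha\beta-s_{ij}P^2)\,D_0(k_i,P,k_j)-m^2\langle ij\rangle\sum_Sc^S_{ij}\,E_0^S\Big]\\&+\sum_i2k_i\cdot\kappa\,\Big[(4m^2-\kappa^2)\,C_0(k_i,\kappa-k_i)+2\Big].\end{aligned}\tag{47}$$

For $n=4$, Eq. (22) gives $c_{14}=-[1|k_2k_3|4]$. For $n=2,3,4$, Eq. (47) then agrees term by term with Eqs. (4.1)–(4.3) of Ref. [8], up to the convention-dependent overall sign $(-1)^n$.

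## IV. Conclusions

Reference [1] closed by asking for a recursive treatment of massive quarks in the loop. Equations (15) and (34) provide one for all the processes considered there. They give the single-minus gluon amplitude for any number of gluons in terms of scalar integrals, exactly in $m$ and $\epsilon$. They also give the amplitudes for a real photon, a virtual photon, or a Higgs boson with any number of like-helicity gluons.

Two limitations remain. Individual coefficients in (34) have Gram-determinant and other spurious poles in the external momenta. These cancel only in sums, so numerical evaluation near them will need care. Also, the reduction (9) of the quark loop to a scalar loop is sufficient only to first order in the anti-self-dual field. Two negative-helicity gluons would require the $\mathcal F^2$ term and a product of two double-off-shell currents, which we have not treated.

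## Appendix: Gluon currents with one off-shell particle

These currents were found in Refs. [12] and [1]. We derive them here in the conventions of this paper.

Consider an ordered string of gluons with total momentum $K$ and current $\frac12\langle\eta|\gamma^\mu|\chi]$. The slashed current is $|\eta\rangle[\chi|+|\chi]\langle\eta|$. For any spinor $o$, the corresponding part of $\mathcal F$ is

$$\langle o|\mathcal F|o\rangle=-\langle\eta o\rangle\langle o|K|\chi]-\langle\eta o\rangle^2\sum[\chi'\chi''],\tag{A1}$$

where the sum runs over the ways of cutting the string in two.

For the current (10), this expression is $\langle\eta o\rangle^2\,\Phi\,\big[K^2+\sum_{i<j}z_{ij}X(k_i,k_j)\big]$. It vanishes because $z_{ij}X(k_i,k_j)=-s_{ij}$.

Now include the negative-helicity gluon, with $|\eta\rangle=|0\rangle$. For that gluon alone, (A1) equals $\langle\eta o\rangle^2$. The Yang–Mills equation is equivalent to $\nabla^{\alpha\dot\alpha}\mathcal F_{\alpha\beta}=0$. It is satisfied if $\mathcal F$ consists of this plane wave only, because $\langle\eta|$ annihilates both $k_0$ and the slashed background.

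It therefore suffices to make (A1) vanish for all longer strings. This requires

$$x_{ab}^2\,\psi_{ab}+\sum_{c>b}w_c\,\psi_{ac}\,X(x_{cb},x_{ac})-\sum_{c<a}w_c\,\psi_{cb}\,X(x_{ac},x_{cb})=0,\tag{A2}$$

where $\psi_{0n}\,x_{0n}|\eta\rangle$ stands for $|\xi]$. We verify that (42) solves (A2) using three identities.

First, for $1\le r\le a$ and $b<s\le n$, Eq. (8) gives

$$\begin{aligned}x_{ab}^2-\sum_{c=r}^{a-1}w_cX(x_{ac},x_{cb})&=\langle\hat r|x_{rb}\,x_{ab}|\eta\rangle,\\x_{ab}^2+\sum_{c=b+1}^{s-1}w_cX(x_{cb},x_{ac})&=\langle\hat s|x_{as}\,x_{ab}|\eta\rangle.\end{aligned}\tag{A3}$$

Second, define $E_{ac}=-E_{ca}=\langle\eta|x_{ac}/x_{ac}^2$, except that $E_{0n}=-[\xi|$. Then

$$E_{rc}-E_{r-1,c}=\pi_{r|c}\,\langle\hat r|x_{rc}.\tag{A4}$$

In the regular cases both sides equal $-\langle\eta|x_{rc}k_rx_{rc}/(x_{r-1,c}^2x_{rc}^2)$. In the two exceptional cases of (40), Eq. (A4) is the Schouten identity, since $E_{1n}=[1|/[10]$ and $E_{0,n-1}=[n|/[n0]$.

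Third, evaluate $E_{rs}-E_{r-1,s}-E_{r,s-1}+E_{r-1,s-1}$ in two ways with (A4). This gives

$$\Big(\pi_{r|c}\langle\hat r|x_{rc}\Big)\Big|_{c=s-1}^{c=s}+\Big(\pi_{s|c}\langle\hat s|x_{sc}\Big)\Big|_{c=r-1}^{c=r}=0.$$

Let $Z=\langle\hat r|x_{rb}-\langle\hat s|x_{sb}$. By (8), $\langle\hat r|x_{rc}=Z-z_{rs}\langle\eta|x_{cb}$ in the first term, and $\langle\hat s|x_{sc}=-Z+z_{rs}\langle\eta|x_{cb}$ in the second. Hence

$$\rho_{rs}\,Z=\Big(\pi_{r|c}\langle\eta|x_{cb}\Big)\Big|_{c=s-1}^{c=s}-\Big(\pi_{s|c}\langle\eta|x_{cb}\Big)\Big|_{c=r-1}^{c=r}.\tag{A5}$$

For $b=n$, Eqs. (A3) and (A4) turn the left side of (A2) into

$$(E_{an}-E_{0n})\,x_{an}|\eta\rangle-\langle\eta|x_a|\xi].$$

For $a=0$ they turn it into

$$(E_{0n}-E_{0b})\,x_{0b}|\eta\rangle+\langle\eta|x_{nb}|\xi].$$

Both expressions vanish, because $E_{ab}\,x_{ab}|\eta\rangle=0$ and $x_n|\eta\rangle=0$.

Finally let $0<a<b<n$. The terms $c=0$ and $c=n$ of (A2) sum to $(\psi_{0b}+\psi_{an})X(x_a,x_b)$. By (A3), the remaining terms equal

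$$-\sum_{r\le a}\sum_{s>b}\rho_{rs}\,Z\,x_{ab}|\eta\rangle.$$

With (A5), this sum telescopes to $-(\psi_{an}+\psi_{0b})X(x_a,x_b)$. The two contributions cancel, which proves (42).
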